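\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\hf}{\hat f}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\newcommand{\hz}{\hat z}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hnu}{\hat\nu}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\Ws}{W^s_{loc}}
\newcommand{\Wu}{W^u_{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
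\newtheorem*{maincor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}

\title[Maximal entropy for $\cC^r$ saddle surface endomorphisms]{Measures of maximal entropy and homoclinic classes\\ for $\cC^r$ saddle surface endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a non-invertible $\cC^r$ local diffeomorphism of a closed surface, $r>1$, has a finite non-zero number of ergodic measures of maximal entropy once its entropy exceeds an explicit threshold, equal to the logarithm of the degree when $r=\infty$. These measures mix exponentially up to a period. We also prove the finiteness of measured homoclinic classes of large entropy, in the whole possible range when $r=\infty$, and we disprove the corresponding conjecture for topological classes. The proofs combine a forward count along unstable curves with a backward count along stable ones.
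\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result on measures of maximal entropy}
Let $f$ be a $\cC^r$ local diffeomorphism of a closed surface $M$, with $1<r\le\infty$. We write $d=\deg(f)$ for the number of preimages of a point and assume $d\ge2$. An \emph{m.m.e.} is an ergodic invariant probability $\mu$ with $h(f,\mu)=h_{top}(f)$.

One always has $h_{top}(f)\ge\log d$ \cite{MP}. Ghezal \cite[Theorem A]{Ghe} proved that a $\cC^\infty$ map for which this inequality is strict has finitely many m.m.e.'s. He conjectured a version in finite regularity for maps of large entropy \cite[Conjecture 2]{Ghe}. Set
\[
\lambda^\pm(f)=\lim_{n\to\infty}\frac1n\log\sup_x\|(D_xf^n)^{\pm1}\|,
\]
\[
h_r(f)=\max\Big\{\log d,\ \min\Big(\frac{\lambda^+(f)}r,\ \log d+\frac{\lambda^-(f)}r\Big)\Big\}.
\]
The Pesin blocks $\hL_{\chi,\epsilon,l}$ and the lift $\hmu$ of $\mu$ to the natural extension are recalled in Section~\ref{sec:pesin}.

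\begin{mainthm}\label{thm:A}
If $h_{top}(f)>h_r(f)$, then $f$ has at least one m.m.e., and only finitely many. Moreover $f$ is strongly positively recurrent (SPR): there is $\chi>0$ such that, for every $\epsilon>0$, there are $l\ge1$ and $h_0<h_{top}(f)$ for which every ergodic $\mu$ with $h(f,\mu)>h_0$ satisfies $\hmu(\hL_{\chi,\epsilon,l})>1/2$.
\end{mainthm}

For $r=\infty$ the hypothesis is that of \cite{Ghe}. For finite $r$, the condition $h_{top}(f)>\max\{\log d,\lambda^+(f)/r\}$ is enough, and neither of these two terms can be lowered by a constant factor.

\begin{maincor}
If $h_{top}(f)>h_r(f)$, every m.m.e. $\mu$ is exponentially mixing up to a period: for some $p\ge1$, each ergodic component of $\mu$ for $f^p$ has exponential decay of correlations for H\"older observables.
\end{maincor}

\subsection{Homoclinic classes}
An ergodic measure is a \emph{saddle measure} if one of its Lyapunov exponents is positive and the other is negative. Saddle measures are grouped into \emph{measured homoclinic classes} by the transverse intersections of their invariant manifolds. For such a class $\cM$, put $h(\cM)=\sup_{\mu\in\cM}h(f,\mu)$. For $\cC^\infty$ maps with $h_{top}(f)>\log d$, \cite[Theorem B]{Ghe} bounds the number of classes whose entropy lies within some unspecified distance of $h_{top}(f)$. We remove this restriction.

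\begin{mainthm}\label{thm:B}
Let $c>\log d+\lambda^+(f)/r$. Only finitely many measured homoclinic classes satisfy $h(\cM)\ge c$, and each of them contains a measure of entropy $h(\cM)$.
\end{mainthm}

For $r=\infty$ this covers every $c>\log d$, which is optimal.

The \emph{topological homoclinic class} $\HC(\mu)$ is the closure of the union of the supports of the measures in the class of $\mu$. Conjecture 1 of \cite{Ghe} states that a $\cC^\infty$ local diffeomorphism has finitely many topological classes with $h_{top}(f,\HC(\mu))>\log d+\chi$, for each $\chi>0$. Theorem~\ref{thm:B} proves its analogue for measured classes. The conjecture itself is false.

\begin{mainthm}\label{thm:C}
There is a $\cC^\infty$ local diffeomorphism of $\bbT^2$ of degree $4$ with infinitely many distinct topological homoclinic classes of topological entropy at least $\log5$.
\end{mainthm}

\subsection{A heuristic overview of the proof}
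We study saddle measures $\mu_k$ converging to a measure $\nu$. The unstable manifolds of $\mu_k$ may cross the stable manifolds of one component of $\nu$, while its stable manifolds cross the unstable manifolds of another. The difficulty, pointed out in \cite{Ghe}, is to obtain both intersections with the same component.

\step{Part 1: Following a curve.}
We cut the iterates of an unstable curve into almost straight pieces. Long stretches of time during which the pieces are short create entropy at most $\lambda^+(f)/r$. At the other times, a piece is determined by the position of the orbit at a fixed fine scale, so its cost is seen by $\nu$. The same count works backwards, with an extra $\log d$ for the inverse branches. This gives Theorem~\ref{thm:A}.

\step{Part 2: Trapping stable arcs.}
Suppose that long pieces occur near a component $\nu'$ of entropy larger than $\log d$. They cross its stable manifolds. If $\mu_k$ and $\nu'$ are not related, the preimages of a stable arc of $\mu_k$ cannot leave small cells bounded by invariant manifolds of $\nu'$. The position of an orbit near $\nu'$ is then determined by an inverse branch.

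\step{Part 3: Paying $\log d$ only once.}
We describe backwards the positions needed in Part 1. Near the components of Part 2 we give the inverse branch. Near the other components we give the positions directly, and the linear part of $f$ lets us recover the branch from them. This gives Theorem~\ref{thm:B}.

\subsection{Comments and questions about sharpness and uniqueness}
The sharpness statements made above are justified in Section~\ref{sec:sharp}. For finite $r$, we do not know whether the term $\log d+\lambda^-(f)/r$ of Theorem~\ref{thm:A}, or the threshold of Theorem~\ref{thm:B}, is optimal. We also leave open the question, raised in \cite{Ghe}, whether a transitive map with $h_{top}(f)>\log d$ has a unique m.m.e.

\subsection{Previous finiteness results}
For surface diffeomorphisms, Buzzi, Crovisier and Sarig proved the finiteness of homoclinic classes of entropy larger than any $c>\min(\lambda^+,\lambda^-)/r$ \cite{BCSa}, and Burguet proved the existence of an m.m.e. above the same threshold \cite{Bur24}. The continuity of exponents and the SPR property come from \cite{BCSb,BCS25}. More recently, Lin and Tian proved uniqueness for transitive $\cC^{1+\alpha}$ surface diffeomorphisms \cite{LT}, and Burguet, Liao and Tong treated $\cC^\infty$ diffeomorphisms in any dimension under an entropy gap \cite{BLT}.

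For non-invertible maps, Lima, Obata and Poletti showed that a homoclinic class contains at most one m.m.e., and deduced finiteness under partial hyperbolicity \cite{LOP}. Delplanque and Li obtained an SPR property when the measures of large entropy are expanding \cite{DL}.

Several of our tools are borrowed. Bounded curves and their reparametrization are due to Burguet \cite{Bur12,Bur24}, after Yomdin \cite{Yom}. The splitting of a limit measure into a geometric and a neutral part comes from \cite{BCSb,Bur24}, and the passage from exponents to Pesin blocks from \cite{BCS25}. Cells and the Sard-type argument go back to \cite{BCSa}. The remark that trapped stable arcs carry entropy at most $\log d$ is from \cite{Ghe}.

\subsection{Outline of the paper}
Section~\ref{sec:pesin} lists the known results that we use. Section~\ref{sec:yomdin} builds the reparametrizations and Section~\ref{sec:cells} the cells. Section~\ref{sec:entropy} proves two entropy inequalities, and Section~\ref{sec:proofs} contains the proofs of the main theorems.

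\step{Conventions.} The symbol $C_r$ denotes constants depending only on $r$, and $t^+=\max(t,0)$.

\section{Pesin theory and entropy for local diffeomorphisms}\label{sec:pesin}

\subsection{Preliminaries}
If $r=\infty$, the hypotheses of Theorems~\ref{thm:A} and~\ref{thm:B} hold for some finite $r$. So we assume $r<\infty$.

Since $d\ge2$, the surface is a torus or a Klein bottle. The lift of $f$ to the orientation cover has the same $d$, $\lambda^\pm$ and $h_{top}$. Ergodic measures lift to ergodic measures of the same entropy. Pesin blocks project into Pesin blocks, and related measures project to related measures. Hence Theorems~\ref{thm:A} and~\ref{thm:B} and the Corollary pass from the cover to $M$. (For the last assertion of Theorem~\ref{thm:B}, the lifts of a maximizing sequence of $\cM$ lie in finitely many classes, and one of these has entropy $h(\cM)$.) We therefore take $M=\bbT^2=\bbR^2/\bbZ^2$ with its flat metric.

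Let $M_f$ be the space of full orbits $\hx=(x_n)_{n\in\bbZ}$ and $\hf$ the shift. An invariant measure $\mu$ has a unique invariant lift $\hmu$. To treat both directions of time together, let $T$ be $\hf$ or $\hf^{-1}$, and write $x(t)$ for the zeroth coordinate of $T^t\hx$. The \emph{branches} of $T$ are $f$ in the first case and the local inverses of $f$ in the second. Accordingly we put $(d_T,\lambda_T)=(1,\lambda^+(f))$ or $(d,\lambda^-(f))$. Let $\Delta_T$ be the logarithm of the largest norm of the derivative of a branch, and $\Gamma=\Delta_{\hf}+\Delta_{\hf^{-1}}$. We only consider maps having a saddle measure, so $\Delta_T>0$.

The derivative makes $T$ act on $M_f\times\RP$. If the ergodic components of $\mu$ are saddle measures, every invariant lift of $\hmu$ to this space is carried by the Oseledets lines $E^u$ and $E^s$. We write $\hmu^T$ for the lift carried by the line that $T$ expands, and $\lambda^T(\mu)>0$ for its average exponent under $T$.

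\subsection{Pesin blocks}
The block $\hL_{\chi,\epsilon,l}$ is the set of $\hx$ having an invariant splitting into lines $E^s\oplus E^u$ along its orbit such that, for $n\ge0$ and $m\in\bbZ$,
\[
\|D\hf^n|_{E^s(\hf^m\hx)}\|\le le^{-\chi n+\epsilon|m|},\qquad
\|D\hf^{-n}|_{E^u(\hf^m\hx)}\|\le le^{-\chi n+\epsilon|m|}.
\]
By a \emph{block} we mean such a set with $\epsilon$ small enough in terms of $f$ and $\chi$. Blocks are compact, and each saddle measure is carried by a countable union of blocks. The following facts are standard for a block $\hL$. Their proofs take place in charts along one orbit, as for diffeomorphisms; see \cite{BP,QXZ,LOP}.
\begin{enumerate}[label=(P\arabic*)]
\item Each $\hx\in\hL$ has local manifolds $\Ws(\hx)$ and $\Wu(\hx)$. They are open $\cC^r$ arcs through $x_0$, tangent to $E^s$ and $E^u$, and $\cC^1$-continuous in $\hx$.
\item There are $C>0$ and $\vartheta<1$ with the following properties. For $y\in\Ws(\hx)$, both $\dist(f^ny,x_n)$ and $\|Df^n|_{T_y\Ws(\hx)}\|$ are at most $C\vartheta^n$. For $y\in\Wu(\hx)$, the past of $y$ obtained by continuing that of $\hx$ along the arc satisfies $\dist(y_{-n},x_{-n})\le C\vartheta^n$.
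\item Let $\mu$ be a saddle measure. For $\hmu$-almost every $\hx\in\hL$, let $y$ lie in the local manifold of $\hx$ contracted by $T$ (with the past of (P2) if $T=\hf^{-1}$), and let $E$ be a line transverse to this manifold at $y$. Then the $T$-orbit of $(\hy,E)$ equidistributes to $\hmu^T$.
\end{enumerate}
A point $\hx\in\hL$ is \emph{good} for $\mu$ if it lies in the support of $\hmu|_{\hL}$ and its forward orbit equidistributes to $\hmu$. Almost every point of $\hL$ is good.

\subsection{Homoclinic classes}
For saddle measures, $\mu_1\preceq\mu_2$ means that the unstable manifolds of a set of positive $\hmu_1$-measure all meet transversely the stable manifolds of a set of positive $\hmu_2$-measure. By (P1), this holds as soon as a forward iterate of $\Wu(\hx)$ meets $\Ws(\hy)$ transversely, for some $\hx$ good for $\mu_1$ and some $\hy$ good for $\mu_2$. The measures are \emph{related} if $\mu_1\preceq\mu_2\preceq\mu_1$. This is an equivalence relation, and each class contains at most one m.m.e. \cite[Proposition 4.3 and Theorem A]{LOP}.

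\subsection{Entropy}
The entropy of an ergodic measure is at most the sum of its positive exponents (Ruelle). It is also at most $\log d$ plus the sum of the absolute values of its negative exponents \cite{Liu}. So an ergodic measure of entropy larger than $\log d$ is a saddle measure, and every saddle measure satisfies
\begin{equation}\label{eq:ruelle}
h(f,\mu)\le\log d_T+\lambda^T(\mu).
\end{equation}

Call \emph{$\delta$-family} a set of segments $(x(t))_{0\le t\le n}$ that are $\delta$-close to each other at all times. We use \emph{Katok's formula} \cite{Kat} in the following form. Given an ergodic $\mu$ and $\eta,b>0$, there is $\delta>0$ such that, for large $n$, the segments of a set of $\hmu$-measure at least $b$ cannot be split into fewer than $e^{n(h(f,\mu)-\eta)}$ $\delta$-families. Suppose that each segment is replaced by another one at distance at most $C\vartheta^t$ at time $t$. Then the bound still holds, with $\delta/3$ in place of $\delta$, up to a factor independent of $n$.

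\section{Yomdin theory and reparametrizations}\label{sec:yomdin}
Fix $T$ and put $\Delta=\Delta_T$. Write $r=q+\alpha$, with $q\ge1$ an integer and $0<\alpha\le1$. For $v:[0,1]\to\bbR^2$, let $[v]$ be the largest of the norms $\|v^{(i)}\|_\infty$, $1\le i<q$, and of the $\alpha$-H\"older constant of $v^{(q-1)}$. Restrictions of curves to subintervals are always reparametrized affinely by $[0,1]$.

The \emph{size} of a curve $\sigma:[0,1]\to M$ is $|\sigma|=\min|\sigma'|$. The curve is \emph{bounded} if $|\sigma|>0$ and $[\sigma']\le|\sigma|/10$. In that case $|\sigma'|\le1.1|\sigma|$, and $\sigma$ multiplies small distances by at least $0.9|\sigma|$. The curve is \emph{small} if $\|\sigma'\|_\infty$ and $[\sigma']$ are at most a constant $\epsilon_0>0$, chosen small enough in terms of $f$. Both properties pass to restrictions.

\subsection{The key lemma}
Part (a) is a form of Burguet's lemma and part (b) a form of Yomdin's.

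\begin{lemma}\label{lem:rep}
There is $B_r\ge1$, depending only on $r$, such that the following holds for any branch $g$ of $T$ along a curve $\sigma$.
\begin{enumerate}[label=(\alph*)]
\item Let $\sigma$ be bounded with $|\sigma|\le\epsilon_0$. Let $\xi\le\Delta$ be an integer and $\kappa(\xi)=(\Delta-\xi)/(r-1)$. The set where $e^\xi\le|(g\circ\sigma)'|/|\sigma'|<e^{\xi+1}$ is covered by at most $B_re^{\kappa(\xi)}$ closed intervals with disjoint interiors, of length at most $e^{-\kappa(\xi)}/10$, on which $g\circ\sigma$ is bounded.
\item Let $\sigma$ be small. The set where $|(g\circ\sigma)'|\le\epsilon_0$ is covered by at most $B_re^{\Delta/r}$ intervals on which $g\circ\sigma$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=\max(\|\sigma'\|_\infty,[\sigma'])\le1.1\epsilon_0$ and $w=(g\circ\sigma)'=Dg(\sigma)\sigma'$. By the chain rule, the H\"older constant of $w^{(q-1)}$ is at most $e^\Delta\ell+C(f)\ell^{1+\alpha}\le2e^\Delta\ell$. Cut $[0,1]$ into $N$ equal intervals. On each one, after rescaling the variable, Taylor's formula gives $w=P+R$, where $P$ is a polynomial of degree less than $q$ and
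\[
\|R\|_\infty,\ [R]\le2e^\Delta\ell N^{1-r}.
\]
A set $\{a<|P|<b\}$ has at most $C_r$ components. On any rescaled interval, $[P]\le C_r\sup|P|$.

For (a), put $b=e^\xi|\sigma|$. Choose $N$ between $10e^{\kappa(\xi)}$ and $C_re^{\kappa(\xi)}$ so that $\|R\|_\infty,[R]\le b/100$. On the set to be covered we have $b\le|w|\le3b$, so this set lies in $\{b/2<|P|<4b\}$. Cut the closure of each component into $C_r$ equal parts on which $[P]\le b/100$. On these parts $[w]\le b/50$ and $|w|\ge0.49b$, so $g\circ\sigma$ is bounded.

For (b), take $N=\lceil e^{\Delta/r}\rceil$. The velocity of the restricted curve is $(P+R)/N$, and $\|R\|_\infty,[R]\le2N\epsilon_0$. The set to be covered lies in $\{|P|<4N\epsilon_0\}$. On each component, the velocity and its seminorm are at most $C_r\epsilon_0$. Cutting into $C_r$ equal parts gives small curves.
\end{proof}

\subsection{Chains of pieces}
Let $\sigma$ be bounded with $|\sigma|\le\epsilon_0$. For each of the $d_T$ branches and each $\xi$ that occurs, take the curves given by Lemma~\ref{lem:rep}(a). If such a curve $\tau$ has size larger than $\epsilon_0$, cut it into $\lceil1.1|\tau|/\epsilon_0\rceil$ equal parts; their sizes lie in $[\epsilon_0/3,\epsilon_0]$. The resulting curves are the \emph{children} of $\sigma$, and $\xi$ is their \emph{label}. A curve is \emph{full} if its size is at least $\epsilon_0/3$. There are at most $\Gamma+2$ labels, and at most $K$ children, where $K$ depends only on $f$ and $r$. At most $d_TB_re^{\kappa(\xi)}$ children with label $\xi$ are not full.

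Let $\gamma$ be a bounded curve with $|\gamma|\le\epsilon_0$, and let $\hz\in M_f$ with $z_0\in\gamma$. Let $\varphi_t$ be the logarithm of the expansion of the tangent line of $\gamma$ at $z_0$ during the $t$-th iterate of $T$. Put $\xi_t=\lfloor\varphi_t\rfloor$ and $\kappa_t=\kappa(\xi_t)$. The \emph{chain} of $\hz$ is $\sigma_0=\gamma,\sigma_1,\dots$, where $\sigma_t$ is a child of $\sigma_{t-1}$ with label $\xi_t$ that contains the point corresponding to $z(t)$. We say that $t$ is a \emph{full time} if $\sigma_t$ is full.

The speed $v_t$ of $\sigma_t$ at $z(t)$ is at most $1.1\epsilon_0$, and it is at least $\epsilon_0/3$ at full times. Since $\xi_t-\kappa_t=\Delta-r\kappa_t$,
\[
\frac{v_t}{v_{t-1}}\le\frac{e^{\varphi_t-\kappa_t}}{10}\le\min\Big(e^{\varphi_t},\frac{e^{\Delta-r\kappa_t}}{3.3}\Big).
\]
Hence, whenever $t''$ is a full time and $t'<t''$,
\begin{equation}\label{eq:full}
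\sum_{t'<t\le t''}\kappa_t\le(t''-t')\frac\Delta r,\qquad
\sum_{t'<t\le t''}\varphi_t\ge-\log3.3,\qquad
v_{t'}\ge\frac{\epsilon_0}3e^{-(t''-t')\Delta}.
\end{equation}

\section{Cells bounded by invariant manifolds}\label{sec:cells}
In this section $\nu$ is an ergodic measure with $h(f,\nu)>\log d$. Any block is covered by finitely many relatively open sets with the following property. In affine coordinates $(u,s)$ on a square $\Sigma\subset M$, the local manifolds of their points cross $\Sigma$ as graphs $u=\phi_{\hx}(s)$ (stable) and $s=\psi_{\hx}(u)$ (unstable), of slope less than $1/10$.

\begin{lemma}\label{lem:sides}
Let $\hL$ be a block. For $\hnu$-almost every $\hx\in\hL$, with $x_0=(u_0,s_0)$, there are good points $\hy^\pm,\hz^\pm\in\hL$ arbitrarily close to $\hx$ such that
\[
\phi_{\hy^-}(s_0)<u_0<\phi_{\hy^+}(s_0),\qquad\psi_{\hz^-}(u_0)<s_0<\psi_{\hz^+}(u_0).
\]
\end{lemma}

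\begin{proof}
Let $B$ be a small member of a countable basis of $\hL$. Let $X$ be the set of good $\hx\in B$ for which no good point of $B$ can serve as $\hz^+$. For $\hx,\hx'\in X$, the graph of $\psi_{\hx'}$ passes weakly below $x_0$, and that of $\psi_{\hx}$ passes weakly below $x'_0$. So the two graphs meet. If $\hx$ and $\hx'$ follow the same inverse branch of $f^n$ on $\Sigma$, then (P2), applied at a common point, gives $\dist(x_{-t},x'_{-t})\le2C\vartheta^t$ for $0\le t\le n$. There are $d^n$ such branches and $h(f,\nu)>\log d$, so Katok's formula gives $\hnu(X)=0$.

The case of $\hz^-$ is identical. For $\hy^\pm$, any two points of the exceptional set have intersecting local stable manifolds. This set is null because $h(f,\nu)>0$.
\end{proof}

For such points, the open set
\[
Q=\{\phi_{\hy^-}(s)<u<\phi_{\hy^+}(s),\ \psi_{\hz^-}(u)<s<\psi_{\hz^+}(u)\}
\]
is called a \emph{cell} of $\nu$. Its boundary lies in two stable and two unstable sides. By Lemma~\ref{lem:sides}, $\nu$-almost every point belongs to cells of arbitrarily small diameter.

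An open set $Q$ \emph{traps} an arc $W$ if every lift of $W$ under an iterate of $f$ that meets $Q$ is contained in $\overline Q$.

\begin{lemma}\label{lem:trap}
Let $\mu$ be a saddle measure with $h(f,\mu)>\Delta_{\hf}/r+\log B_r$ and $\nu\not\preceq\mu$. Let $\hx$ be good for $\mu$, and let $W\subset\Ws(\hx)$ be a compact arc. Then every cell $Q$ of $\nu$ traps $W$.
\end{lemma}

\begin{proof}
Suppose that a lift of $W$ under $f^j$ meets both $Q$ and $M\setminus\overline Q$. By (P1), the same holds for a lift of an arc of $\Ws(\hy)$, for every good $\hy$ close to $\hx$ in its block. These $\hy$ form a set of positive $\hmu$-measure, and each of the lifts meets $\partial Q$.

They do not meet the stable sides. Indeed, a common point would equidistribute to both $\mu$ and $\nu$, and $\mu\ne\nu$. So each $\Ws(\hy)$ meets $f^j(\zeta)$, where $\zeta$ is one of the two unstable sides. Since $\nu\not\preceq\mu$, all these intersections are tangencies.

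By (P2), the speeds of the curves $f^{n+j}\circ\zeta$ at the tangency points are bounded, uniformly in $n\ge0$. Cut the two curves $f^j\circ\zeta$ into finitely many small curves for which these speeds are at most $\epsilon_0$. Applying Lemma~\ref{lem:rep}(b) repeatedly, we cover the tangency points by $O\big((B_re^{\Delta_{\hf}/r})^n\big)$ curves whose first $n$ iterates are small. Each such curve splits into $O(1/\delta)$ $\delta$-families. By (P2) and Katok's formula, $h(f,\mu)\le\Delta_{\hf}/r+\log B_r$, a contradiction.
\end{proof}

The next lemma is the only place where the topology of the torus matters. Let $\tilde f$ be a lift of $f$ to $\bbR^2$ and $A$ its linear part, so that $|\det A|=d$ and $\tilde f-A$ is bounded.

\begin{lemma}\label{lem:cosets}
There is $R_0=R_0(f)$ with the following property. Suppose that $B\subset\bbR^2$ and $\tilde f^j(B)$ have diameter at most $1$, and let $0\le i\le j$ and $m\ge0$. Then the vectors $u\in\bbZ^2$ such that $[-1,2]^2+u$ meets $\tilde f^i(B)$ lie in at most $R_0$ classes modulo $A^m\bbZ^2$.
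\end{lemma}

\begin{proof}
The difference $u_i$ of two orbits starting in $B$ satisfies $u_{i+1}=Au_i+O(1)$ and $|u_0|,|u_j|\le1$. So its components in the contracting and expanding subspaces of $A$ are bounded in terms of $f$. This is enough if $A$ has no eigenvalue of modulus one. Otherwise, as $d\ge2$, that eigenvalue is simple and equal to $\pm1$, with an integer eigenvector $e$. Then $\tilde f^i(B)$ lies within a bounded distance of a line parallel to $e$, and $\bbZ e\subset A^m\bbZ^2$.
\end{proof}

\section{The entropy of a converging sequence of saddle measures}\label{sec:entropy}

\subsection{Statement of the main propositions}
Let $(\mu_k)$ be saddle measures with $\mu_k\to\nu$ and $h(f,\mu_k)\to h_\infty$. Write $\nu_x$ for the ergodic component of $\nu$ at $x$, and $h_x$ for its entropy.

\begin{prop}[Expanded directions]\label{prop:one}
Suppose that $\hmu_k^T\to\bar\nu$. Let $Z\subset M_f\times\RP$ be the set of lines whose exponent under $T$ is non-negative, and let $c=\log d_T+\lambda_T/r$. Then
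\[
h_\infty\le c+\int_Z(h_x-c)^+\,d\bar\nu.
\]
\end{prop}

\begin{prop}[Related components]\label{prop:two}
Let $\cR$ be the set of $x$ such that $\nu_x$ is a saddle measure related to infinitely many $\mu_k$, and let $c=\log d+\lambda^+(f)/r$. Then
\[
h_\infty\le c+\int_{\cR}(h_x-c)^+\,d\nu.
\]
\end{prop}

The set $\cR$ is measurable, because the relation can be tested on countably many open subsets of blocks. Passing to a subsequence only makes it smaller. For Proposition~\ref{prop:two} we take $T=\hf$ and a subsequence along which $\hmu_k^T$ has a limit $\bar\nu$. Steps 0 to 3 serve both propositions.

\subsection{Proof of Proposition~\ref{prop:one}}

\step{Step 0. Passing to an iterate.}
Write $\err$ for any quantity bounded by $C_r\log(2+\Gamma)$. It is enough to prove both inequalities with $\lambda_T$ replaced by $\Delta=\Delta_T$ in the definition of $c$, and with $\err$ added on the right.

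Indeed, apply these weaker inequalities to $f^p$ and to a convergent subsequence of ergodic components of the $\mu_k$ for $f^p$. The average of the new limit over $p$ iterates is the old limit. The function $h_x$ is multiplied by $p$, the set $Z$ is unchanged, and $\cR$ can only shrink. As $h_x$, $Z$ and $\cR$ are invariant, the integrals can be taken against the old limit. Finally $\Delta/p\to\lambda_T$ and $\err=O(\log p)$. Divide by $p$ and let $p\to\infty$.

With the new value of $c$, we may assume that $h(f,\mu_k)>c+1+\log B_r$ for all $k$, since otherwise there is nothing to prove. Then \eqref{eq:ruelle} gives $\lambda^T(\mu_k)\ge\Delta/r+1$.

\step{Step 1. Choice of the curves and of the points.}
Fix $k$, a block, and a good point $\hx^*$ for $\mu_k$ in it. In the local manifold of $\hx^*$ expanded by $T$, take an arc $\gamma_k$ centred at $x^*_0$. We choose it short enough to be bounded, with size at most $\epsilon_0$. In the other local manifold, take a short compact arc $W^k$ centred at $x_0^*$.

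For $\hx$ in the block and close to $\hx^*$, the local manifold of $\hx$ contracted by $T$ meets $\gamma_k$ transversely at a point $z$. Give $z$ the past obtained from $\hx$ if $T=\hf^{-1}$, and from $\hx^*$ otherwise. By Egorov's theorem, the equidistribution in (P3) of $(\hz,T_z\gamma_k)$ is uniform for $\hx$ in a set $Y$ of positive measure.

For infinitely many $n$, the set $Y\cap T^{-n}Y$ has measure at least $\hmu_k(Y)^2/2$. Consider the points $\hz$ coming from this set. Those with a given chain $(\sigma_0,\dots,\sigma_n)$ split into $O(1/\delta)$ $\delta$-families. So, by Katok's formula, there are at least $e^{n(h(f,\mu_k)-1)}$ chains if $n$ is large. Keep one point for each chain. We obtain $n=n_k\ge k$ and a finite set $\cE_k$ with the following properties.
\begin{enumerate}[label=(E\arabic*)]
\item The points of $\cE_k$ have distinct chains, and $\log\#\cE_k\ge n(h(f,\mu_k)-1)$.
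\item For $\hz\in\cE_k$, the empirical measure of $(\hz,T_z\gamma_k)$ up to time $n$ is $1/k$-close to $\hmu_k^T$. Moreover $\sum_{t'<t\le n}\varphi_t\ge(n-t')\lambda^T(\mu_k)-n/k$ for $0\le t'\le n$.
\item If $T=\hf$, each $\hz\in\cE_k$ comes with an orbit $y(0),\dots,y(n)$ such that $y(n)\in W^k$ and $\dist(y(t),z(t))\le1/k$ for $n/k\le t\le n-n/k$.
\end{enumerate}
For (E3), take $y(n)\in W^k\cap\Wu(\hf^n\hx)$ and use (P2) twice. By (E2) and the bound $\lambda^T(\mu_k)\ge\Delta/r+1$, we have $\sum_{t'<t\le n}\xi_t\ge(n-t')\Delta/r-n/k$. Hence
\begin{equation}\label{eq:last}
\sum_{t'<t\le n}\kappa_t\le(n-t')\frac\Delta r+\frac n{k(r-1)}\qquad(0\le t'\le n).
\end{equation}

\step{Step 2. The geometric part of the limit.}
Let $\Omega=M_f\times\RP\times\{0,1\}^{\bbZ}$, and let $S$ act by $T$ and by the shift. For $\hz\in\cE_k$, put $\omega(\hz)=(\hz,T_z\gamma_k,a)$, where $a_t=1$ exactly when $t\in[0,n]$ is a full time. Let $\rho_k$ be the average of the Dirac masses at the points $S^t\omega(\hz)$, for $1\le t\le n$ and $\hz\in\cE_k$. Along a subsequence, $\rho_k$ converges to an invariant measure $\rho$. By (E2), $\rho$ projects to $\bar\nu$.

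Let $G=\{a\not\equiv0\}$. By recurrence, almost every point of $G$ has $a_t=1$ for infinitely many positive and infinitely many negative $t$. The second estimate in \eqref{eq:full} is a closed condition. So on the support of $\rho$ we have $\|DT^t|_E\|\ge1/3.3$ whenever $t>0$ and $a_t=1$. Therefore
\begin{equation}\label{eq:GZ}
(\hx,E)\in Z\quad\text{for $\rho$-almost every }(\hx,E,a)\in G.
\end{equation}

Let $G_L$ be the clopen set where $a_{t'}=a_{t''}=1$ for some $t'<0\le t''$ with $t''-t'\le L$. These sets increase to $G$, up to a null set. Fix $L\ge\log K$ such that
\[
\rho(G\setminus G_L)(\log d_T+\Delta/r)\le1.
\]
A time $t\in[1,n]$ is \emph{geometric} for $\hz$ if $S^t\omega(\hz)\in G_L$.

\step{Step 3. The positions at geometric times determine most of the chain.}
Let $\cP$ be a partition of $M$ by a square grid with $\nu$-null boundary. Its mesh $\delta$ is chosen small in terms of $f$, $\epsilon_0$ and $L$. Give $\cE_k$ the uniform probability, and let $H$ denote Shannon entropy. Consider the random variables $\mathbf a=(a_t)$ and $\boldsymbol\xi=(\xi_t)$, and the list $\mathbf P$ of the atoms $\cP(z(t))$ at the geometric times.

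\begin{claim}\label{claim:chain}
$\displaystyle h_\infty\le\limsup_k\frac1nH(\mathbf P\mid\mathbf a)+\rho(G^c)\Big(\log d_T+\frac\Delta r\Big)+\err$.
\end{claim}

\begin{proof}
Fix $\mathbf a$, $\boldsymbol\xi$ and $\mathbf P$. We count the choices for $\sigma_t$ once $\sigma_{t-1}$ is known.

Suppose that $t$ is geometric. Then a full time occurs in $[t,t+L)$. By \eqref{eq:full}, both $v_{t-1}$ and $v_t$ are at least $\epsilon_0e^{-L\Delta}/3$. So $\sigma_t$ corresponds to a parameter interval of $\sigma_{t-1}$ of length at least $b_L:=e^{-(L+1)\Delta}/3.3$.

The images of $\sigma_{t-1}$ under distinct branches stay a definite distance apart, so the atom $\cP(z(t))$ determines the branch. Since $\sigma_{t-1}$ is bounded and its size is bounded below, the parameters that this branch sends into the atom lie in an interval of length $C(f,\epsilon_0,L)\delta<b_L$. Children with the same branch and label have parameter intervals with disjoint interiors. So there are at most three choices.

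If $t$ is neither geometric nor full, there are at most $d_TB_re^{\kappa_t}$ choices. If $t$ is full but not geometric, there are at most $K$ choices, and this happens at most $n/L+1$ times.

The non-geometric times form intervals, each ending at a full time or at $n$. Let $n'$ be the number of these times. By \eqref{eq:full} and \eqref{eq:last}, the sum of $\kappa_t$ over them is at most $n'\Delta/r+o(n)$. So the logarithm of the number of chains is at most
\[
n\log(3B_r)+n'(\log d_T+\Delta/r)+(n/L+1)\log K+o(n).
\]
The mean of $n'/n$ is $\rho_k(G_L^c)$, which tends to $\rho(G_L^c)$. Also $H(\mathbf a,\boldsymbol\xi)\le n\cdot\err$. The claim follows from (E1), the choice of $L$, and the inequality
\[
\log\#\cE_k\le H(\mathbf a,\boldsymbol\xi)+H(\mathbf P\mid\mathbf a)+H(\hz\mid\mathbf a,\boldsymbol\xi,\mathbf P).\qedhere
\]
\end{proof}

\step{Step 4. End of the proof.}
We bound $H(\mathbf P\mid\mathbf a)$ by describing $\mathbf P$ through successive choices. A choice among $N$ possibilities, which may depend on the earlier choices, costs $\log N$. A choice encoded with a fixed probability vector $\mathsf p$ costs $-\log\mathsf p$ of its outcome. By Shannon's inequality, the entropy is at most the mean total cost.

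Cut time into windows $(t,t+m]$. Suppose that the window $(t,t+m]$ costs $F_m(S^t\omega(\hz))$, where $F_m\ge0$ is bounded and upper semicontinuous at $\rho$-almost every point. Averaging over the $m$ possible offsets of the windows and letting $k\to\infty$, we see that the windows contribute at most $\frac1m\int F_m\,d\rho$ per unit of time.

The \emph{name} of $\hx$ is $(\cP(x(0)),\dots,\cP(x(m)))$. Let $\mathsf p$ be the average of its law under $\hnu$ and of the uniform law, and let $I_m(\hx)=-\log\mathsf p(\text{name of }\hx)$. The functions $I_m/m$ are uniformly bounded and continuous at almost every point. The Shannon--McMillan--Breiman theorem gives
\begin{equation}\label{eq:smb}
\limsup_{m\to\infty}I_m(\hx)/m\le h_x\quad\text{almost everywhere.}
\end{equation}

We give the name of each window containing a geometric time, and nothing for the other windows. Thus $F_m\le I_m$, and $F_m=0$ on $G^c$. Letting $m\to\infty$ yields
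\[
\limsup_k\frac1nH(\mathbf P\mid\mathbf a)\le\int_Gh_x\,d\rho.
\]
With Claim~\ref{claim:chain} this gives $h_\infty\le c+\int_G(h_x-c)^+\,d\rho+\err$. By \eqref{eq:GZ} and Step 0, Proposition~\ref{prop:one} is proved.\qed

\subsection{Proof of Proposition~\ref{prop:two}}
Now $T=\hf$. Let $U$ be the invariant set of points of $G$ with $h_x>\log d$ and $x\notin\cR$.

\step{Step 5. Unstable with stable intersections.}
We show that, for almost every ergodic component $\rho'$ of $\rho|_U$, its projection $\nu'$ to $M$ satisfies $\mu_k\preceq\nu'$ for all large $k$.

The measure $\nu'$ is a saddle measure, so \eqref{eq:GZ} forces $E=E^u(\hx)$ almost everywhere. Since $\rho'(a_0=1)>0$, the support of $\rho$ contains a point $(\hx,E^u(\hx),a)$ with $a_0=1$ and with $\hx$ as in Lemma~\ref{lem:sides} for $\nu'$. As $\rho_k\to\rho$, iterates of $\gamma_k$ contain full pieces passing through points that tend to $x_0$, with tangent lines that tend to $E^u(\hx)$.

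These pieces are bounded and have length at least $\epsilon_0/3$. So each contains an arc of fixed length that starts at the given point and is a graph of slope less than $1/5$ over the $u$-axis. Fix $\hy^\pm$ close enough to $\hx$. For large $k$, this arc crosses $\Ws(\hy^+)$ or $\Ws(\hy^-)$ transversely. Hence $\mu_k\preceq\nu'$.

\step{Step 6. The trapping set.}
By the definition of $U$, the measure $\nu'$ is related to only finitely many $\mu_k$. So $\nu'\not\preceq\mu_k$ for large $k$. By Lemma~\ref{lem:trap}, the cells of $\nu'$ then trap $W^k$.

Consider the open sets of diameter less than $\delta$ that trap $W^k$ for all large $k$. We have just shown that their union contains $x_0$ for almost every point of $U$. So there is an open set $V\subset M$ whose closure is covered by finitely many of them, and such that
\begin{equation}\label{eq:V}
\rho(U\cap\{x_0\notin V\})\log\#\cP\le1.
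\end{equation}

For $\hz\in\cE_k$, take the orbit $y(t)$ from (E3). Let $W_t$ be the lift under $f^{n-t}$ of the parametrized arc $W^k$ that carries the point $y(n)$ to $y(t)$. Call a time $t\in[n/k,n-n/k]$ \emph{trapped} if $z(t)\in V$. For large $k$, at a trapped time the point $y(t)$ lies in one of our finitely many trapping sets. Hence $W_t$ has diameter at most $\delta$, and it determines $\cP(z(t))$ up to $36$ choices.

\step{Step 7. Describing the positions backwards.}
First give the set of trapped times, at cost $n\log2$. Let $s$ be the first of them, with $s=\infty$ if there is none. We use only windows whose closures lie in $[n/k,n-n/k]$. Give the atoms at all remaining times, and the arc $W_t$ at the right end of the last window. This costs $o(n)$.

Now treat the windows from right to left. On reaching $(t,t+m]$, we will know $W_{t+m}$ provided that $t+m\ge s$. There are two ways to proceed.

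\emph{By the branch.} If $t+m\ge s$, give $W_t$, at cost $m\log d$. This determines $W_{t'}$ for all $t'$ in the window. Then give the atoms at the geometric times. Each costs at most $\log36$ if the time is trapped, and $\log\#\cP$ otherwise.

\emph{By the name.} Give the name of $T^t\hz$, at cost $I_m(T^t\hz)$. If $t+m\ge s$ we must also give $W_t$. We claim that at most $R_0$ choices remain for it.

Fix a lift $\tilde W\subset\bbR^2$ of $W_{t+m}$. The name locates $y(t),\dots,y(t+m)$ within $2\delta$ of known points. Let $\tilde y\in[-1,2]^2$ be the lift of $y(t+m)$ close to a fixed lift in $[0,1]^2$ of the last known point. The point $y(t)$ is the projection of $\tilde f^{-m}(\tilde y+v)$ for a unique $v\in\bbZ^2/A^m\bbZ^2$. As $\delta$ is small, two orbit segments that stay $4\delta$-close have lifts that stay $4\delta$-close. So the name determines $v$.

The point of $\tilde W$ corresponding to $y(t+m)$ is $\tilde y+u$ for some $u\in\bbZ^2$, and $W_t$ is the projection of $\tilde f^{-m}(\tilde W-u+v)$. The lifts of $W_s$ and $W_n=W^k$ have diameter at most $1$, and $s\le t+m\le n$. By Lemma~\ref{lem:cosets}, there are at most $R_0$ possibilities for $u$ modulo $A^m\bbZ^2$. This proves the claim.

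In each window we announce the cheaper method and use it. The cost is at most
\[
F_m=\min\{m\log d+N_m\log\#\cP,\ I_m\}+m\log36+\log(2R_0),
\]
where $N_m(\omega)$ counts the times $1\le t\le m$ with $S^t\omega\in G_L$ and $x(t)\notin V$. This function is upper semicontinuous at $\rho$-almost every point.

\step{Step 8. End of the proof.}
On $G^c$ we have $N_m=0$. By invariance and \eqref{eq:V}, we have $\int_UN_m\log\#\cP\,d\rho\le m$. On $G\setminus U$ we use \eqref{eq:smb}. Letting $m\to\infty$ gives
\[
\limsup_k\frac1nH(\mathbf P\mid\mathbf a)\le\rho(G^c\cup U)\log d+\int_{G\setminus U}h_x\,d\rho+\err.
\]
Here $d_T=1$ and $c=\log d+\Delta/r$. So Claim~\ref{claim:chain} gives
\[
h_\infty\le c+\int_{G\setminus U}(h_x-c)^+\,d\rho+\err.
\]
On $G\setminus U$, either $h_x\le\log d\le c$ or $x\in\cR$. By Step 0, Proposition~\ref{prop:two} is proved.\qed

\section{Proof of the main theorems}\label{sec:proofs}

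\subsection{Proof of Theorem~\ref{thm:A}}
Put $h=h_{top}(f)$ and $\chi=(h-\log d)/3>0$. By hypothesis, $h>c=\log d_T+\lambda_T/r$ for one of the two choices of $T$. Let $(\mu_k)$ be any sequence of ergodic measures whose entropies tend to $h$. They are eventually saddle measures. Pass to a subsequence with $\mu_k\to\nu$ and $\hmu_k^T\to\bar\nu$.

\step{Existence.}
Since $h_x\le h$, Proposition~\ref{prop:one} forces $\bar\nu(Z)=1$ and $h_x=h$ almost everywhere. So almost every $\nu_x$ is an m.m.e.

\step{Strong positive recurrence.}
By \eqref{eq:ruelle}, almost every $\nu_x$ is a saddle measure whose exponents have modulus at least $3\chi$. Then $\bar\nu(Z)=1$ means that $\bar\nu=\hnu^T$. Hence $\lambda^T(\mu_k)\to\lambda^T(\nu)$.

The sum of the exponents is the integral of the continuous function $\log|\det Df|$, so the other exponent converges too. Any limit of the lifts of $\hmu_k$ along the other Oseledets line is therefore an invariant lift of $\hnu$ with extremal exponent. It must be the corresponding Oseledets lift of $\hnu$.

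Given $\epsilon>0$, choose $\eta>0$ with $2\eta(2\chi+\Gamma)\le\min(\chi,\epsilon)$. Let $B$ be the set where one of the inequalities
\[
\|D\hf^N|_{E^s}\|<e^{-2\chi N},\qquad\|D\hf^{-N}|_{E^u}\|<e^{-2\chi N}
\]
fails. Fix $N$ so large that each inequality fails on a set of $\hnu$-measure less than $\eta/16$. Both conditions are open on $M_f\times\RP$, so $\hmu_k(B)<\eta/8$ for large $k$.

Apply the maximal ergodic inequality to $\hf^N$ and $\hf^{-N}$. On a set of $\hmu_k$-measure at least $3/4$, we get
\[
\#\{|i|\le J:\hf^{iN}\hx\in B\}\le2\eta(J+1)\quad\text{for all }J\ge0.
\]
For such $\hx$, all $i\in\bbZ$ and all $j\ge0$,
\[
\log\|D\hf^{jN}|_{E^s(\hf^{iN}\hx)}\|\le-2\chi jN+2\eta(|i|+j+1)N(2\chi+\Gamma).
\]
The same bound holds for $D\hf^{-jN}$ on $E^u$. So $\hx\in\hL_{\chi,\epsilon,l}$, for some $l$ independent of $k$.

If the SPR property failed for this $\epsilon$, we could have chosen the sequence with $\hmu_k(\hL_{\chi,\epsilon,k})\le1/2$. This contradicts what we have just proved.

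\step{Finiteness.}
Take $\epsilon$ small. Every m.m.e. then has a good point in the same compact block. By (P1), two measures with close enough good points in this block are related. So the m.m.e.'s lie in finitely many classes, and each class contains at most one of them.\qed

\subsection{Proof of the Corollary}
We use the classical realization of $M_f$ as a solenoidal attractor. Write $f=f_0\circ\psi$, where $f_0$ is a $\cC^\infty$ covering and $\psi$ is a $\cC^r$ diffeomorphism $\cC^1$-close to the identity. Let $B$ be the closed unit ball of $\bbR^5$, and view $\bbT^2\times B$ as a tubular neighbourhood of a torus in $S^7$. Take an embedding $j:\bbT^2\to\operatorname{int}B$. For small $\delta$, the map $(x,y)\mapsto(f_0(x),j(x)+\delta y)$ is a tubular neighbourhood of another embedded torus.

Any two embeddings of $\bbT^2$ in $S^7$ are isotopic. By isotopy extension and the uniqueness of tubular neighbourhoods \cite{Hir}, some diffeomorphism of $S^7$ equals $(f_0(x),j(x)+\delta O(x)y)$ on $\bbT^2\times B$, with $O(x)$ orthogonal. Precompose it with an extension of $\psi\times\mathrm{id}$. We obtain a $\cC^r$ diffeomorphism $F$ that covers $f$ on $\bbT^2\times B$. Its attractor $X=\bigcap_{n\ge0}F^n(\bbT^2\times B)$ is conjugate to $(M_f,\hf)$.

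For small $\delta$, the vertical bundle over $X$ is contracted more strongly than any vector is by $Df$, and more strongly than $e^{-\chi}$. It therefore has a continuous invariant complement, on which $DF$ is conjugate to $Df$. So $\hL_{\chi,\epsilon,l}$ lies in a $(\chi,\epsilon)$-Pesin block of $F$.

Unstable manifolds of points of $X$ lie in $X$, so every measure related to $\hmu$ for $F$ is carried by $X$. By Theorem~\ref{thm:A}, the Borel homoclinic class of $\hmu$ is SPR in the sense of \cite{BCS25}, and $\hmu$ maximizes the entropy in it. For a $\cC^{1+}$ diffeomorphism of a closed manifold, an SPR class has a unique such measure, and this measure is exponentially mixing up to a period for H\"older observables \cite[Theorem C and Section 11]{BCS25}. Apply this to observables that depend only on $x$ in $\bbT^2\times B$.\qed

\subsection{Proof of Theorem~\ref{thm:B}}
Put $c_0=\log d+\lambda^+(f)/r<c$. Suppose that infinitely many classes satisfy $h(\cM)\ge c$. Then there is a convergent sequence of pairwise unrelated saddle measures with $h_\infty\ge c$. For this sequence $\cR$ is empty, so Proposition~\ref{prop:two} gives $h_\infty\le c_0$. This is a contradiction.

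Now let $h(\cM)>c_0$, and take a convergent sequence in $\cM$ with $h_\infty=h(\cM)$. For $x\in\cR$ we have $\nu_x\in\cM$, and so $h_x\le h_\infty$. Proposition~\ref{prop:two} then forces $\nu(\cR)=1$ and $h_x=h(\cM)$ almost everywhere.\qed

\subsection{Proof of Theorem~\ref{thm:C}}
The idea is to let infinitely many saddles visit the same horseshoe, while a vertical coordinate remembers which saddle an orbit came from.

\step{Step 1. The map.}
We work on $S^1\times\RP$, where $\RP=\bbR\cup\{\infty\}$. Let $\tau$ be a smooth degree $4$ covering of $S^1$ with the following property. For some closed arc $I$, the set $\tau^{-1}(I)$ consists of four arcs $I_0,\dots,I_3\subset\operatorname{int}I$, each mapped affinely onto $I$.

Let $s_1(y)=y/3$, $s_2(y)=(y+2)/3$ and $y_j=\frac12+\frac1{20j}$ for $j\ge1$. Let $Y_j$ be the smallest set that contains $y_j$ and $1-y_j$ and is mapped into itself by $s_1$ and $s_2$. It is symmetric under $y\mapsto1-y$. Its closure is its union with the middle-thirds Cantor set.

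Put $g_0=\mathrm{id}$, $g_1=s_1^{-1}$ and $g_2=s_2^{-1}$. Let $g_3$ be a smooth diffeomorphism supported in $[0.4,0.6]$ that fixes all the points $y_j$ and $1-y_j$, with $0<g_3'(y_j)<1$. For $V=\RP\setminus(-0.2,1.2)$ we have
\begin{equation}\label{eq:levels}
g_i(V)\subset V,\qquad g_i(Y_j)\subset Y_j\cup V\qquad(0\le i\le3).
\end{equation}
Choose a smooth loop $x\mapsto g^x$ of diffeomorphisms of $\RP$ with $g^x=g_i$ for $x\in I_i$, and set $F(x,y)=(\tau(x),g^x(y))$.

Let $I_0'\subset I$ be an arc that contains $I_0$ in its interior and misses the other $I_i$. Pick five intervals $J_1,\dots,J_5$ among the eight intervals $s_is_{i'}s_{i''}([0,1])$. Let $\Phi$ be a standard five-fold horseshoe diffeomorphism, supported in $I_0'\times(-0.2,1.2)$, such that:
\begin{itemize}[label={--}]
\item there are disjoint arcs $B_1,\dots,B_5\subset\operatorname{int}I_0$ such that $\Phi$ maps $B_a\times[0,1]$ onto $I_0\times J_a$ by a product of affine maps;
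\item the rest of $I_0'\times[0,1]$ is sent outside $I_0\times\RP$.
\end{itemize}
The map $f=F\circ\Phi$ is a $\cC^\infty$ local diffeomorphism of degree $4$. The full orbits contained in $\bigcup_aB_a\times[0,1]$ form a horseshoe $\Sigma$ of entropy $\log5$. Let $x_*\in I_3$ be the fixed point of $\tau$. Each $p_j=(x_*,y_j)$ is a saddle fixed point, and its unstable manifold is the union of the iterates of $I\times\{y_j\}$.

\step{Step 2. The classes are distinct.}
The affine maps from $[0,1]$ onto the $J_a$ send $Y_j$ into itself. Together with \eqref{eq:levels}, this shows that
\[
X_j=(I\times Y_j)\cup\big((S^1\setminus I)\times\RP\big)\cup(S^1\times V)
\]
is forward invariant. So it contains the unstable manifold of $p_j$. A measure related to $p_j$ is the limit of the empirical measures of a point of this manifold. Hence $\HC(p_j)\subset\overline{X_j}$. For $i\ne j$, the point $p_i$ is not in $\overline{X_j}$, so $\HC(p_i)\ne\HC(p_j)$.

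\step{Step 3. Each class contains $\Sigma$.}
Fix a word $a_1\dots a_n$, and follow $B_{a_1},\dots,B_{a_n}$ twice. The resulting vertical map is increasing, so it is a composition of $6n$ of the maps $s_1,s_2$. Undo it by $6n$ steps in $I_1$ and $I_2$, and finish with one step in $I_3$.

Along this itinerary, the horizontal map expands a subarc of $I$ onto $I$, and the vertical map is $g_3$. We obtain a periodic saddle $q$ at height $y_j$. Its unstable manifold contains $I\times\{y_j\}$. The local stable manifolds of $q$ and $p_j$ are vertical, so $q$ is related to $p_j$. As the word varies, the orbits of these points $q$ accumulate on every point of $\Sigma$. Thus $\Sigma\subset\HC(p_j)$, and $h_{top}(f,\HC(p_j))\ge\log5$.\qed

\subsection{Sharpness of the thresholds}\label{sec:sharp}
The first example is folklore; see \cite{LOP,Ghe}. Take the product of $x\mapsto dx$ with a smooth circle diffeomorphism, close to the identity, that has infinitely many hyperbolic sinks. It has infinitely many unrelated saddle m.m.e.'s, and its entropy is $\log d>\lambda^+/r$. So the term $\log d$ cannot be lowered in Theorem~\ref{thm:A}, nor in Theorem~\ref{thm:B} when $r=\infty$.

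Now let $r<\infty$ and $\theta<1$. Buzzi \cite[Theorem 1]{Buz} constructs a diffeomorphism $g_0$ of the disc and, arbitrarily $\cC^r$-close to it, diffeomorphisms $g$ with no m.m.e. and with $h_{top}(g)=\lambda^+(g_0)/r>0$. They are the identity near the boundary. Since $\lambda^+$ is upper semicontinuous, we may assume that $h_{top}(g)>\theta\lambda^+(g)/r$.

Let $\tau$ be a degree $d$ circle covering that is the identity on an arc. Place the disc in the region where $\tau\times\mathrm{id}$ is the identity, and replace that map by $g^n$ on the disc. Call the result $f$. An ergodic measure of $f$ either lives on the disc or is invariant under $\tau\times\mathrm{id}$. So, for large $n$, we have $h_{top}(f)=nh_{top}(g)$ and $\lambda^+(f)=n\lambda^+(g)$. Then $h_{top}(f)>\max\{\log d,\theta\lambda^+(f)/r\}$, and $f$ has no m.m.e.

\end{document}
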